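# Factorization of toric birational maps by restriction to the diagonal, with the toroidal case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the weak factorization theorem for toric birational maps and of its toroidal extension. It uses neither cobordisms nor $\pi$-desingularization. We blow up the product of the two fans in two ways and restrict to the diagonal. The strong form of the theorem, whose published proof was withdrawn, is not proved here.

## Table of Contents

- §0. Introduction
- §1. Basic Ideas
- §2. Blowups of Edges
- §3. Cutting by a Hyperplane
- §4. The Diagonal
- §5. The Weak Factorization Theorem
- §6. Common Cones and Projectivity
- §7. The Toroidal Case

## §0. Introduction

This note gives a new proof of the following theorem of [Włodarczyk1] and [Morelli], which is the main theorem of [Abramovich-Matsuki-Rashid].

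**Theorem 0.1 (Toric Factorization).** *Let $f:X_\Delta\dashrightarrow X_{\Delta'}$ be a proper equivariant birational map of nonsingular toric varieties. Then $f$ is a composite of blowups and blowdowns of nonsingular toric varieties along closures of orbits.*

No order is imposed on the blowups and blowdowns, so this is **weak** factorization. [Morelli] and [Abramovich-Matsuki-Rashid] also assert the **strong** form, in which all the blowups come first. Karu found that their argument for it fails, and the erratum [Matsuki] withdraws it. **We do not prove the strong form.** As far as we know it is open in dimension at least four. Dimension three is treated in the recent preprint [Tschinkel-Zhang], and the version with weighted blowups in [Adiprasito-Pak].

We have two aims. The first is to prove Theorem 0.1 in every dimension, with no completeness or projectivity hypothesis. This takes §§2–5 and uses only the dictionary between fans and toric varieties. The second is to recover the toroidal extension, with the two supplements used in [Abramovich-Karu-Matsuki-Włodarczyk]: common cones are left untouched, and each intermediate variety is projective over one of the two ends.

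The problem was posed in [Oda], and the weak form in dimension three is due to [Danilov] and [Ewald]. Morelli's proof, completed in [Abramovich-Matsuki-Rashid], constructs a cobordism between the fans, makes it collapsible, and reads off the factorization by projection. Projection creates singular cones. Removing them, the process of $\pi$-desingularization, is the hard part. The simplest earlier treatment known to us, [Włodarczyk2], also rests on cobordisms and $\pi$-desingularization.

We intersect with a subspace instead of projecting. The intersections will be faces of nonsingular cones, so there are no multiplicities to control. The one substantial step is Theorem 3.4, an induction using three elementary identities between subdivisions.

Several ingredients are borrowed.

- The Euclidean algorithm of Lemma 3.2 and Corollary 3.3 is that of [DeConcini-Procesi]. We use the words "mixed" and "adapted" as in [Tschinkel-Zhang].
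- The identities (2.2.2) and (2.2.3) are the factorizations A and B of [DaSilva-Karu], where they are described as already known.
- Improving a path at its worst points is the method of [Whitehead] and [Newman].
- Regarding one subset of a product as a graph over either factor is a familiar device in topology; see [Klee].
- Our proof of Theorem 0.1 uses only centers of codimension two. That these suffice was known as a consequence of the theorem; see [DaSilva-Karu] and [Ardila-Denham-Huh].

We know of no earlier appearance of Theorem 3.4 or of its application to the diagonal. An outline of the sections closes §1.

## §1. Basic Ideas

Our conventions on toric varieties are those of [Fulton]. Fans are finite and lie in $N_{\mathbb R}$ for a lattice $N$. A *smooth star subdivision* of a nonsingular fan is the star subdivision at the sum of the primitive generators of one of its cones. It corresponds to the blowup of an orbit closure. A proper equivariant birational map corresponds to a pair of fans with the same support. So we must prove the following.

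**Theorem 1.1 (Theorem 0.1 for Fans).** *Two nonsingular fans $\Delta$ and $\Delta'$ with the same support are connected by smooth star subdivisions and their inverses.*

**Example 1.2.** Let $v,x,y$ be a basis of $\mathbb Z^3$, and let $\ell$ be the linear form with values $1,-1,-1$ on it. We want to subdivide $\langle v,x,y\rangle$ so that the plane $\ell=0$ crosses no cone. It suffices to insert $v+x$ and $v+y$. The two possible orders give different fans: one contains $\langle v+x,y\rangle$ and the other contains $\langle v+y,x\rangle$.

These fans are connected through the original cone, but the plane crosses that cone. They are also connected through the fan obtained from either by inserting $v+x+y$. Along this second route the plane crosses no cone, so the whole route can be restricted to the plane.

Such a change of route is always possible, and this leads to the proof.

**Basic Idea 1.3.** *Consider the diagonal in the product fan $\Delta\times\Delta'$.*

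(1.3.1) *The diagonal is a graph over the first factor. Hence smooth star subdivisions of $\Delta\times\Delta'$ turn it into a subfan which is a copy of an iterated smooth star subdivision of $\Delta$.*

(1.3.2) *The same holds for the second factor and $\Delta'$.*

(1.3.3) *The two resulting fans are connected through $\Delta\times\Delta'$. Change the route so that the diagonal is a subfan all along it, and then restrict to the diagonal.*

In §2 we record the three identities. In §3 we show how to change the route. In §4 we prove (1.3.1) and (1.3.2), and §5 concludes the proof of Theorem 0.1. The supplements are proved in §6, and §7 reduces the toroidal case to the toric one.

## §2. Blowups of Edges

From now on fans are nonsingular unless we say otherwise. The *vertices* of a fan are the primitive generators of its rays. Its *edges* and *triangles* are its cones of dimension two and three. Two vertices are *neighbors* if they span an edge.

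**Definition 2.1.** Let $e=\langle a,b\rangle$ be an edge of $\Sigma$. The *blowup* $\Sigma[e]=\Sigma[a,b]$ is the smooth star subdivision at $a+b$. It divides each cone $\langle a,b,z_1,\dots,z_j\rangle$ into
$$\langle a,a+b,z_1,\dots,z_j\rangle\quad\text{and}\quad\langle a+b,b,z_1,\dots,z_j\rangle .$$
For fans, "blowup" always means the blowup of an edge. We write $\Sigma\leftarrow\Sigma[e]$, and read repeated brackets from left to right. An *iterated blowup* is the result of finitely many blowups, possibly none.

A *chain* is a sequence of fans $\Sigma_0,\dots,\Sigma_r$ in which any two consecutive members are equal or one is a blowup of the other. A second chain *lies over* this one if its first member is an iterated blowup of $\Sigma_0$, its last member is an iterated blowup of $\Sigma_r$, and each of its members is an iterated blowup of some $\Sigma_i$. This relation is transitive.

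The definition gives at once:

(2.1.1) If $L$ is a subfan of $\Sigma$, then $\Sigma[e]$ contains $L[e]$ when $e\in L$, and contains $L$ when $e\notin L$.

**Lemma 2.2.** *Let $\Sigma$ be a fan.*

(2.2.1) *If $e$ and $f$ are distinct edges which are not two sides of one triangle, then $\Sigma[e][f]=\Sigma[f][e]$.*

(2.2.2) *For a triangle $\langle a,b,c\rangle$ we have*
$$A:=\Sigma[a,b][a,c][a+b,c]=\Sigma[a,c][a,b][a+c,b].$$
*The neighbors of $a+b+c$ in $A$ are $a+b$, $a+c$, $b$, $c$, and the vertices $z$ for which $\langle a,b,c,z\rangle$ is a four-dimensional cone of $\Sigma$.*

(2.2.3) *For a triangle $\langle a,b,c\rangle$ we have*
$$B:=\Sigma[a,b][a+b,c][a,c]=\Sigma[a,c][a+c,b][a,b].$$
*The vertices $a+b$ and $a+c$ are not neighbors in $B$.*

*Proof.* In (2.2.1), a cone can contain both edges only if they have no common vertex. It is then the direct sum of $e$, $f$ and a third face, and the two blowups act on different summands.

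For the other assertions put $p=a+b$, $q=a+c$ and $s=a+b+c$. The first expressions for $A$ and $B$ divide the triangle as follows:
$$A:\quad\langle a,p,q\rangle,\ \langle p,q,s\rangle,\ \langle p,b,s\rangle,\ \langle q,c,s\rangle,\ \langle b,c,s\rangle;$$
$$B:\quad\langle a,p,s\rangle,\ \langle a,q,s\rangle,\ \langle p,b,s\rangle,\ \langle q,c,s\rangle,\ \langle b,c,s\rangle.$$
Both lists are invariant under the exchange $b\leftrightarrow c$, $p\leftrightarrow q$. A cone containing the triangle is subdivided by adjoining its other vertices to the listed cones. Any other cone contains at most one of $\langle a,b\rangle$ and $\langle a,c\rangle$, and each expression subdivides it at that edge only. $\square$

## §3. Cutting by a Hyperplane

Fix a linear form $\ell:N\to\mathbb Z$. A vector $u$ is *positive* if $\ell(u)>0$ and *negative* if $\ell(u)<0$.

**Definition 3.1.** An edge is *mixed* if one end is positive and the other negative. A vertex is *bad* if it is an end of a mixed edge. A fan is *adapted to $\ell$* if it has no mixed edge, that is, if on each cone either $\ell\ge0$ or $\ell\le0$. Refinements of an adapted fan are adapted.

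Choose a well-ordering $\prec$ of $N$ in which $|\ell|$ is nondecreasing and each level set of $\ell$ is an interval. For example, enumerate each level set and take the levels in the order $0,-1,1,-2,2,\dots$.

The *complexity* of a fan which is not adapted is $c(\Sigma)=(v,k)$, where $v$ is its largest bad vertex and $k$ is the number of mixed edges at $v$. We order these pairs lexicographically, and give adapted fans a complexity below all of them. The complexities are then well-ordered.

**Lemma 3.2.**

(3.2.1) *A vertex of $\Sigma$ which is bad in a blowup $\Sigma[a,b]$ is already bad in $\Sigma$.*

(3.2.2) *If $c(\Sigma)=(v,k)$ and $\langle v,x\rangle$ is a mixed edge, then $c(\Sigma[v,x])<c(\Sigma)$.*

*In particular, any fan can be adapted to $\ell$ by finitely many blowups of mixed edges.*

*Proof.* Suppose that an old vertex $z$ spans a mixed edge with $a+b$. One of $a,b$ has the same sign as $a+b$, and that vertex spans a mixed edge with $z$ in $\Sigma$. This proves (3.2.1).

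In (3.2.2) we have $|\ell(x)|\le|\ell(v)|$. Thus $\ell(v+x)$ is zero or has the sign of $\ell(v)$, and $|\ell(v+x)|<|\ell(v)|$. So $v+x\prec v$, and $v$ has lost one mixed edge and gained none. Now use (3.2.1). $\square$

**Corollary 3.3 ([DeConcini-Procesi]).** *If $\Delta$ and $\Delta'$ have the same support, then some iterated blowup of $\Delta$ refines $\Delta'$.*

*Proof.* Define each cone of $\Delta'$ by finitely many integral inequalities $\ell\ge0$, and adapt $\Delta$ to all these forms in turn. Let $\rho$ be a cone of the result, and choose $\sigma'\in\Delta'$ containing a relative interior point of $\rho$. Each form defining $\sigma'$ is nonnegative at that point and does not change sign on $\rho$. It is therefore nonnegative on $\rho$, and $\rho\subset\sigma'$. $\square$

The central result says that a whole chain can be adapted.

**Theorem 3.4 (Cutting a Chain).** *Over any chain $\Sigma_0,\dots,\Sigma_r$ lies a chain of fans adapted to $\ell$. It can be chosen so that any cone in $\ker\ell$ which belongs to every $\Sigma_i$ belongs to every new member.*

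*Proof.* Suppose that some $\Sigma_i$ is not adapted, and let $(v,k)$ be the largest complexity in the chain. Call a fan *low* if its complexity is less than $(v,k)$, and call a chain low if all its members are. By well-ordering, it is enough to find a low chain over the given one which keeps the specified cones.

Replacing $\ell$ by $-\ell$ if necessary, and keeping $\prec$, we assume that $M:=\ell(v)>0$. Let $\operatorname{Neg}(\Sigma)$ be the set of negative neighbors of $v$ in $\Sigma$. It is empty if $v$ is not a vertex of $\Sigma$. A fan is low exactly when all its bad vertices are $\preceq v$ and $\#\operatorname{Neg}(\Sigma)<k$.

**Step 1. Lowerings.**

Let $c(\Sigma)\le(v,k)$. The *lowerings* of $\Sigma$ are the fans $\Sigma[v,x]$ with $x\in\operatorname{Neg}(\Sigma)$. If there is no such $x$, the only lowering is $\Sigma$ itself. Lowerings are low by (3.2.2). We shall use three observations.

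(3.4.1) Both ends of a mixed edge of $\Sigma$ satisfy $|\ell|\le M$.

(3.4.2) If $x\in\operatorname{Neg}(\Sigma)$ and $u\in N$ satisfies $\ell(x)\le\ell(u)<M$, then $u\prec v$.

(3.4.3) A blowup of a low fan is low if its new vertex satisfies two conditions: it is not a negative neighbor of $v$, and it either precedes $v$ or is not bad.

The first holds because bad vertices are $\preceq v$. The second is clear if $|\ell(u)|<M$. Otherwise $\ell(u)=\ell(x)=-M$, and this entire level precedes $v$ because $x$ does. The third follows from (3.2.1).

**Step 2. Moving a lowering past a blowup.**

*Claim. Suppose that $\Sigma$ and $\Sigma[f]$ have complexity at most $(v,k)$. Let $x\in\operatorname{Neg}(\Sigma)$, with $e:=\langle v,x\rangle\ne f$. Assume that $x\notin f$ or that $\operatorname{Neg}(\Sigma)\subset f$. Then the lowerings $\Sigma[e]$ and $\Sigma[f][e]$ are joined by a low chain.*

If $e$ and $f$ are not two sides of a triangle, this follows from (2.2.1). Otherwise let $\langle v,x,y\rangle$ be the triangle. By (2.2.2) there is a chain
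$$\Sigma[e]\leftarrow\Sigma[e][f]\leftarrow A\rightarrow\Sigma[f][e],$$
where $A$ arises from either adjacent fan by inserting $s=v+x+y$. We check the two middle fans.

Every edge of $\Sigma[e][f]$ other than $\langle v+x,y\rangle$ survives in $A$ and does not have $s$ as an end, so it is an edge of the low fan $\Sigma[f][e]$. The remaining edge $\langle v+x,y\rangle$ belongs to the low fan $\Sigma[e]$ and does not contain $v$. Hence $\Sigma[e][f]$ is low.

For $A$, viewed as a blowup of $\Sigma[f][e]$, we verify the conditions of (3.4.3).

*Case: $f=\langle v,y\rangle$.* By (2.2.2), $s$ is not a neighbor of $v$. The vertex $y$ is a neighbor of $v$ in $\Sigma$, and $v+y$ is a neighbor of $x$ in $\Sigma[f]$. So (3.4.1), applied to these two fans, gives $0\le\ell(v+y)\le M$. Therefore $\ell(x)\le\ell(s)<M$, and $s\prec v$ by (3.4.2).

*Case: $f=\langle x,y\rangle$.* Here $\operatorname{Neg}(\Sigma)\subset\{x,y\}$ by assumption. Since $x+y$ is a neighbor of $v$ in $\Sigma[f]$, (3.4.1) gives $\ell(s)\ge0$. If $\ell(x+y)<0$, then $\ell(s)<M$ and $s\prec v$.

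If $\ell(x+y)\ge0$, then none of $v+x$, $x+y$, $v$, $y$ is negative. By (2.2.2), any other neighbor of $s$ is a neighbor of $v$ in $\Sigma$ different from $x$ and $y$, so it is not negative either. Thus $s$ is not bad.

This proves the Claim.

**Step 3. Any two lowerings of a member $\Sigma$ of the chain are joined by a low chain.**

For distinct $x,y\in\operatorname{Neg}(\Sigma)$, apply the Claim with $f=\langle v,y\rangle$. It joins $\Sigma[v,x]$ to $\Sigma[v,y][v,x]$, which is a blowup of the low fan $\Sigma[v,y]$.

**Step 4. For consecutive members $\Sigma$ and $\Sigma'=\Sigma[f]$, some lowering of $\Sigma$ is joined to some lowering of $\Sigma'$ by a low chain.**

*Case: $\operatorname{Neg}(\Sigma)\neq\emptyset$.* If $f$ is a mixed edge at $v$, then $\Sigma'$ is a lowering of $\Sigma$, and is at most one blowup away from its own lowerings. Otherwise choose $x\in\operatorname{Neg}(\Sigma)$, outside $f$ if possible, and apply the Claim.

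*Case: $\operatorname{Neg}(\Sigma)=\operatorname{Neg}(\Sigma')=\emptyset$.* Each of the two fans is its own lowering.

*Case: $\operatorname{Neg}(\Sigma)=\emptyset$ and there is $x\in\operatorname{Neg}(\Sigma')$.* Write $f=\langle a,b\rangle$. By (3.2.1), $v$ is the new vertex $a+b$. If one of $a,b$ were negative, the other would have value greater than $M$, contrary to (3.4.1). So $0\le\ell(a),\ell(b)\le M$. In particular $x\ne a,b$, and $\langle a,b,x\rangle$ is a triangle of $\Sigma$. By (2.2.3) there is a chain
$$\Sigma\leftarrow\Sigma[a,x]\leftarrow\Sigma[a,x][a+x,b]\leftarrow B\rightarrow\Sigma'[v,x],$$
whose ends are lowerings of $\Sigma$ and $\Sigma'$.

The first, second and last arrows insert $a+x$, $v+x$ and $a+x$ respectively. These vectors precede $v$ by (3.4.2). Moreover $v$ is not a vertex of the first three fans, and $a+x$ is not a neighbor of $v=a+b$ in $B$. Applying (3.4.3) to these three arrows shows that the chain is low.

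**Step 5. Conclusion.**

Concatenating the chains of Steps 3 and 4, we get a low chain from a lowering of $\Sigma_0$ to a lowering of $\Sigma_r$. Each member was obtained from some $\Sigma_i$ by blowups, so this chain lies over the given one.

Each edge used in these blowups has an end with $\ell\ne0$, or has an end which is not a vertex of that $\Sigma_i$, or is an edge blown up in the given chain. No such edge is a face of a cone in $\ker\ell$ common to all the $\Sigma_i$. Those cones therefore survive.

This completes the proof of Theorem 3.4. $\square$

## §4. The Diagonal

Identify $N$ with $\mathbb Z^n$. Let $\delta(u)=(u,u)$ and $D=\delta(N_{\mathbb R})$. The diagonal $D$ is the common kernel of the forms
$$\ell_i(x,y)=x_i-y_i\qquad(1\le i\le n).$$

**Proposition 4.1.** *If $\Theta$ refines $\Delta'$, then some iterated blowup of $\Theta\times\Delta'$ contains $\delta(\Theta)$ as a subfan.*

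*Proof.* Let $u$ be a vertex of $\Theta$, and let $\tau_u$ be the smallest cone of $\Delta'$ containing it. Since $\tau_u$ is nonsingular, $u$ is a sum of vertices of $\tau_u$, with repetitions. We move a partial sum $p(u)$ from $0$ to $u$, one term at a time, keeping the following property of the current fan:

(4.1.1) Whenever $\sigma=\langle u_1,\dots,u_j\rangle\in\Theta$ lies in $\tau=\langle w_1,\dots,w_m\rangle\in\Delta'$, the fan contains
$$C(\sigma,\tau)=\big\langle(u_1,p(u_1)),\dots,(u_j,p(u_j)),(0,w_1),\dots,(0,w_m)\big\rangle .$$

This holds for $\Theta\times\Delta'$ with $p=0$. Choose any $u$ with $p(u)\ne u$, and let $w$ be the next term of its sum. The vectors $(u,p(u))$ and $(0,w)$ span an edge of $C(\langle u\rangle,\tau_u)$. Blow up this edge and replace $p(u)$ by $p(u)+w$.

If $u\notin\sigma$, then $C(\sigma,\tau)$ is unaffected. If $u\in\sigma$, then $\tau_u$ is a face of $\tau$, so $C(\sigma,\tau)$ contains the edge. One of its two halves is the new $C(\sigma,\tau)$. Thus (4.1.1) persists.

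After finitely many steps $p(u)=u$ for all $u$, and $\delta(\sigma)$ is a face of $C(\sigma,\tau)$. $\square$

**Lemma 4.2.** *Let $S$ be the support of a fan in $N_{\mathbb R}$, and let $\Sigma$ be a fan with support $S\times S$ adapted to $\ell_1,\dots,\ell_n$. There is a unique nonsingular fan $\operatorname{tr}\Sigma$ with support $S$ such that $\delta(\operatorname{tr}\Sigma)$ is a subfan of $\Sigma$. We call it the trace of $\Sigma$. The traces of a chain of such fans form a chain.*

*Proof.* Each cone of $\Sigma$ meets each $\ker\ell_i$ in a face, and hence meets $D$ in a face. The cones contained in $D$ thus form a subfan with support $\delta(S)$. They are nonsingular for $N\oplus N$, hence for $\delta(N)$. Uniqueness holds because a subfan of $\Sigma$ is determined by its support.

By (2.1.1) and uniqueness, the trace of $\Sigma[e]$ is a blowup of $\operatorname{tr}\Sigma$ if $e\subset D$, and equals $\operatorname{tr}\Sigma$ otherwise. $\square$

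## §5. The Weak Factorization Theorem

**Theorem 5.1.** *Any two nonsingular fans $\Delta$ and $\Delta'$ with the same support are joined by a chain. Hence Theorems 1.1 and 0.1 hold, with centers of codimension two.*

*Proof.* By Corollary 3.3, choose an iterated blowup $\Delta_1$ of $\Delta$ refining $\Delta'$, and an iterated blowup $\Delta_1'$ of $\Delta'$ refining $\Delta$. By Proposition 4.1 there is an iterated blowup $\Sigma$ of $\Delta_1\times\Delta'$ containing $\delta(\Delta_1)$. With the factors exchanged, there is an iterated blowup $\Sigma'$ of $\Delta\times\Delta'_1$ containing $\delta(\Delta_1')$.

A blowup of one factor is a blowup of the product, so we have a chain
$$\Sigma\to\cdots\to\Delta_1\times\Delta'\to\cdots\to\Delta\times\Delta'\leftarrow\cdots\leftarrow\Delta\times\Delta_1'\leftarrow\cdots\leftarrow\Sigma'.\tag{5.1.1}$$
Apply Theorem 3.4 for $\ell_1,\dots,\ell_n$ in turn. Each application preserves adaptedness to the earlier forms, because every new member refines an old one. We obtain a chain $\widetilde\Sigma_0,\dots,\widetilde\Sigma_m$ over (5.1.1), adapted to all the $\ell_i$. By Lemma 4.2, its traces form a chain.

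The fan $\widetilde\Sigma_0$ is an iterated blowup of $\Sigma$, which contains $\delta(\Delta_1)$. By (2.1.1) and uniqueness of the trace, $\operatorname{tr}\widetilde\Sigma_0$ is an iterated blowup of $\Delta_1$, and hence of $\Delta$. In the same way $\operatorname{tr}\widetilde\Sigma_m$ is an iterated blowup of $\Delta'$. So the chain of traces extends to a chain from $\Delta$ to $\Delta'$. $\square$

**Remark 5.2.** The pieces concatenated in Theorem 3.4 contain both blowups and blowdowns, and we have no control over their order. This is why the argument gives only the weak form.

## §6. Common Cones and Projectivity

A refinement $\Theta$ of $\Delta$ is *projective* if there is a function $h$, rational and linear on each cone of $\Theta$, with the following property. Whenever $\rho\in\Theta$ lies in $\sigma\in\Delta$, some linear form is at most $h$ on $\sigma$, with equality exactly on $\rho$.

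Such a refinement defines a projective morphism. Star subdivisions are projective, and so are composites of projective refinements; see [Kempf-Knudsen-Mumford-SaintDonat]. The same $h$ shows that $\Theta$ is projective over any fan lying between $\Theta$ and $\Delta$.

**Theorem 6.1.** *Let $\Delta$ and $\Delta'$ be nonsingular fans with the same support, and let $K$ be a common subfan. They are connected by a sequence $\Delta=\Theta_0,\dots,\Theta_r=\Delta'$ of smooth star subdivisions and their inverses such that:*

(6.1.1) *every $\Theta_i$ contains $K$;*

(6.1.2) *for some $i_0$, the fan $\Theta_i$ is a projective refinement of $\Delta$ for $i\le i_0$, and of $\Delta'$ for $i\ge i_0$.*

*In particular, if $X_\Delta$ and $X_{\Delta'}$ are projective, then so is every $X_{\Theta_i}$.*

We take $K$ to contain the zero cone. It is *full* in $\Delta$ if it contains every cone of $\Delta$ whose vertices all lie in $K$. Blowups of edges outside $K$ preserve fullness.

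**Lemma 6.2.** *Let $K$ be full in $\Delta$. Let $\Lambda$ be a possibly singular fan with the same support as $\Delta$ and containing $K$. Then some iterated blowup of $\Delta$ contains $K$ and refines $\Lambda$.*

*Proof.* Call a cone *unresolved* if it lies in no cone of $\Lambda$. Suppose that $\Delta$ has one, and choose $\kappa$ maximal among the cones of $K$ which are faces of unresolved cones. Let $L$ consist of the unresolved cones containing $\kappa$, together with their faces. By fullness and maximality, the only vertices of $K$ in $L$ are those of $\kappa$.

Define the cones of $\Lambda$ containing $\kappa$ by integral inequalities $\ell\ge0$. Adapt $L$ to these forms by Lemma 3.2, performing the same blowups on $\Delta$. The forms are nonnegative on $\kappa$ and only mixed edges are blown up, so $K$ survives.

Suppose that a cone $\rho\supset\kappa$ of the new fan is unresolved. An old cone containing $\rho$ is then unresolved and contains $\kappa$, so it belongs to $L$. Hence none of our forms changes sign on $\rho$. A relative interior point of $\rho$ sufficiently close to a given relative interior point of $\kappa$ lies in a cone of $\Lambda$ containing $\kappa$. As in Corollary 3.3, that cone contains $\rho$, a contradiction.

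So the set of cones of $K$ which are faces of unresolved cones has lost $\kappa$. It has gained nothing, and we conclude by induction. $\square$

**Lemma 6.3.** *Suppose that all members of a chain $\Sigma_0,\dots,\Sigma_r$ contain a subfan $L$, and let $e$ be an edge of $L$. Then over this chain lies a chain from $\Sigma_0[e]$ to $\Sigma_r[e]$ whose members all contain $L[e]$.*

*Proof.* For consecutive members $\Sigma$ and $\Sigma[f]$ we have $f\notin L$. Join $\Sigma[e]$ to $\Sigma[f][e]$ by (2.2.1), or by the chain $\Sigma[e]\leftarrow\Sigma[e][f]\leftarrow A\to\Sigma[f][e]$ of (2.2.2). Every edge blown up here is $f$ or passes through the relative interior of a triangle having $f$ as a side. Neither kind belongs to $L[e]$. $\square$

*Proof of Theorem 6.1.*

**Step 1. Preparation.** Star subdivide $\Delta$ at all its cones outside $K$, in order of decreasing dimension. We call the result the *barycentric subdivision relative to $K$*. Do the same to $\Delta'$. We may thus assume that $K$ is full in both fans.

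Next we use the reduction to a projective morphism found in [Morelli]. By Lemma 6.2, take an iterated blowup $\Gamma$ of $\Delta$ refining $\Delta'$, and then an iterated blowup $\Gamma'$ of $\Delta'$ refining $\Gamma$, both containing $K$. Since $\Gamma'$ is projective over $\Delta'$, it is projective over $\Gamma$. Replacing $(\Delta,\Delta')$ by $(\Gamma,\Gamma')$, we may also assume that $\Delta'$ is a projective refinement of $\Delta$.

**Step 2. Keeping $K$.** Follow the proof of Theorem 5.1, choosing $\Delta_1$ and $\Delta_1'$ by Lemma 6.2. Every member of (5.1.1) from $\Delta_1\times\Delta'$ to $\Delta\times\Delta_1'$ contains $K\times K$. Apply Lemma 6.3 to this part of the chain, successively for the edges $\langle(u,0),(0,u)\rangle$ with $u$ a vertex of $K$. These are the blowups of Proposition 4.1 for $K\times K$, so all members of the resulting chain contain $\delta(K)$.

At either end, the same blowups can serve as the first steps of Proposition 4.1. Extend the chain by the remaining steps. They blow up edges not contained in $D$, and so keep $\delta(K)$.

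Use this chain in place of (5.1.1). By the last assertion of Theorem 3.4, all the traces contain $K$. So do the blowups leading from $\Delta$ and $\Delta'$ to the end traces, since further blowups never restore a subdivided cone. This gives (6.1.1).

**Step 3. Projectivity.** Each $\widetilde\Sigma_i$ is an iterated blowup of $\Delta\times\Delta'$, so it is projective over it, by means of some function $h$. For each $\tau\in\Delta'$, the cone $\delta(\tau)$ lies in one cone of $\Delta\times\Delta'$. Hence $h\circ\delta$ shows that $\operatorname{tr}\widetilde\Sigma_i$ is a projective refinement of $\Delta'$, and therefore also of $\Delta$. Taking for $i_0$ the position of any trace gives (6.1.2). $\square$

## §7. The Toroidal Case

Toroidal embeddings are taken without self-intersection. We use the following dictionary from [Kempf-Knudsen-Mumford-SaintDonat, Chapter II] and [Abramovich-Karu].

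A toroidal embedding $U_Y\subset Y$ has a finite conical complex $\Delta_Y$ with an integral structure, and each cone embeds in the support of the complex. Proper birational toroidal morphisms onto $Y$ correspond to refinements of $\Delta_Y$ with the same integral structure. Nonsingular complexes give nonsingular varieties, smooth star subdivisions give blowups of closures of strata, and projective refinements give projective morphisms.

**Theorem 7.1.** *Let $f:(U_X\subset X)\to(U_Y\subset Y)$ be a proper birational toroidal morphism of nonsingular toroidal embeddings. Then $f$ is a composite of blowups and blowdowns of nonsingular toroidal embeddings along closures of strata. The corresponding complexes can be chosen to satisfy (6.1.1) and (6.1.2), where $\Delta=\Delta_Y$, $\Delta'=\Delta_X$, and $K$ is the complex of their common cones.*

*Proof.* Let $\Delta_B$ and $\Delta_B'$ be the barycentric subdivisions relative to $K$, and let $\Theta$ denote either one. Write $b(\sigma)$ for the sum of the vertices of $\sigma$. The cones of $\Theta$ outside $K$ have the form
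$$\kappa+\langle b(\sigma_1),\dots,b(\sigma_j)\rangle,\qquad \kappa\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_j,\quad j\ge1,$$
where $\kappa\in K$ and the $\sigma_i$ are cones of the original complex outside $K$. Such a cone has a vertex outside $K$. It is also determined by its vertices, since they determine $\sigma_j$ and span the cone inside $\sigma_j$.

Let $V$ be the vertex set of $\Theta$. Define $q:|\Theta|\to\mathbb R^V$ by sending the vertices to the standard basis and extending linearly on each cone. (Compare the embedding in [Abramovich-Matsuki-Rashid, §8], which is not required to preserve lattices.) The map $q$ identifies each cone, with its lattice, with a face of the positive orthant. The images form a nonsingular fan $q(\Theta)$ in which $q(K)$ is full. Two distinct cones can have the same image only if both belong to $K$.

Consequently, refinements of $\Theta$ containing $K$ correspond bijectively to refinements of $q(\Theta)$ containing $q(K)$. The correspondence respects nonsingularity and smooth star subdivisions, and projective refinements pull back to projective refinements.

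Intersecting the cones of $\Delta_B$ and $\Delta'_B$ inside each cone of $\Delta$ gives a possibly singular common refinement $\Lambda$ containing $K$. Take $\Theta=\Delta_B'$ and apply Lemma 6.2 to $q(\Delta_B')$ and $q(\Lambda)$. We obtain an iterated blowup $\Delta''$ of $\Delta_B'$ which contains $K$ and refines $\Delta_B$.

Now take $\Theta=\Delta_B$, apply Theorem 6.1 to $q(\Delta_B)$ and $q(\Delta'')$, and pull the result back. Together with the smooth star subdivisions from $\Delta$ to $\Delta_B$ and from $\Delta'$ to $\Delta''$, this is the required sequence. $\square$

## References

[Abramovich-Karu] D. Abramovich and K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. **139** (2000), 241–273.

[Abramovich-Karu-Matsuki-Włodarczyk] D. Abramovich, K. Karu, K. Matsuki and J. Włodarczyk, *Torification and factorization of birational maps*, J. Amer. Math. Soc. **15** (2002), 531–572.

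[Abramovich-Matsuki-Rashid] D. Abramovich, K. Matsuki and S. Rashid, *A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension*, Tohoku Math. J. **51** (1999), 489–537.

[Adiprasito-Pak] K. Adiprasito and I. Pak, *All triangulations have a common stellar subdivision*, arXiv:2404.05930.

[Ardila-Denham-Huh] F. Ardila, G. Denham and J. Huh, *Lagrangian geometry of matroids*, arXiv:2004.13116.

[Danilov] V. I. Danilov, *The birational geometry of toric 3-folds*, Math. USSR-Izv. **21** (1983), 269–280.

[DaSilva-Karu] S. Da Silva and K. Karu, *On Oda's strong factorization conjecture*, arXiv:0911.4693.

[DeConcini-Procesi] C. De Concini and C. Procesi, *Complete symmetric varieties II*, Adv. Stud. Pure Math. **6** (1985), 481–513.

[Ewald] G. Ewald, *Blowups of smooth toric 3-varieties*, Abh. Math. Sem. Univ. Hamburg **57** (1987), 193–201.

[Fulton] W. Fulton, *Introduction to Toric Varieties*, Ann. of Math. Stud. **131**, Princeton University Press, 1993.

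[Kempf-Knudsen-Mumford-SaintDonat] G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, *Toroidal Embeddings I*, Lecture Notes in Math. **339**, Springer, 1973.

[Klee] V. Klee, *Some topological properties of convex sets*, Trans. Amer. Math. Soc. **78** (1955), 30–45.

[Matsuki] K. Matsuki, *Correction: A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension*, Tohoku Math. J. **52** (2000), 629–631.

[Morelli] R. Morelli, *The birational geometry of toric varieties*, J. Algebraic Geom. **5** (1996), 751–782.

[Newman] M. H. A. Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. **43** (1942), 223–243.

[Oda] T. Oda, *Torus Embeddings and Applications* (based on joint work with K. Miyake), Tata Institute of Fundamental Research, 1978.

[Tschinkel-Zhang] Y. Tschinkel and Z. Zhang, *Oda's conjecture in dimension 3*, arXiv:2612.15257.

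[Whitehead] J. H. C. Whitehead, *On equivalent sets of elements in a free group*, Ann. of Math. **37** (1936), 782–800.

[Włodarczyk1] J. Włodarczyk, *Decomposition of birational toric maps in blow-ups and blow-downs*, Trans. Amer. Math. Soc. **349** (1997), 373–411.

[Włodarczyk2] J. Włodarczyk, *Simple constructive weak factorization*, arXiv:math/0601649.
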